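\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Rest}{\mathsf{Rest}}
\newcommand{\Write}{\mathsf{Write}}
\newcommand{\Move}{\mathsf{Move}}

\title{Algorithms for $k$-SAT reconfiguration:\\ the connectivity of satisfying assignments in PPZ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution graph of a $k$-CNF formula joins two satisfying assignments if they differ in one variable. For $k\ge3$, it is PSPACE-complete to decide whether this graph is connected, or whether it connects two given solutions. Makino, Tamaki and Yamamoto ('11) decided connectivity in time $O((2-\eps_k)^n)$. The better bound $O^*(2^{(1-1/(2k))n})$ was obtained recently, but only for Horn formulas.

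Our main result is a deterministic algorithm that solves both problems for \emph{all} $k$-CNF formulas in time $O^*(2^{(1-1/k+\eps)n})$, for any $\eps>0$. It lists one solution from every component, and for this task its exponent is optimal. For deciding whether two solutions are connected, an exponent below $1-1/(k-1)$ would let us simulate every machine with $N$ bits of tape exponentially faster than $2^N$. We also prove, with no assumption, that the largest diameter of a component is $2^{(1-1/k-O(1/k^2))n}$.

The upper bound on the diameter builds on the geometric analysis of the PPZ algorithm by Austrin, Bercea, Goswami, Limaye and Srinivasan. Our algorithm extends to graph recolouring, which we solve for $q$ colours in time $O^*((q!)^{n/q}2^{\eps n})$.
\end{abstract}

\section{Introduction}

Suppose that we hold two satisfying assignments of a $k$-CNF formula. How quickly can we tell whether one can be turned into the other by flipping a single variable at a time, with every clause satisfied throughout?

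For a formula $F$ on $n$ variables, let $\Omega_F$ be its set of solutions and $G_F$ the subgraph of the hypercube that they induce. The question above is \emph{$st$-connectivity} in $G_F$, also called $k$-SAT reconfiguration. The \emph{connectivity} problem asks whether all of $G_F$ is connected. Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP} introduced both problems and proved them PSPACE-complete for $k\ge3$. They also constructed $3$-CNF formulas with a component of diameter more than $2^{n/2}$.

\medskip\noindent\textbf{Exact algorithms.}
Searching $G_F$ takes time $O^*(2^n)$.\footnote{$O^*$ hides factors polynomial in $n$. The parameters $k,q,\eps$ are constants, and $\log$ is to base $2$.} We say that a running time $2^{(1-\sigma)n}$ has \emph{savings} $\sigma$. Makino, Tamaki and Yamamoto~\cite{MTY} decided connectivity in time $O((2-\eps_k)^n)$ for some $\eps_k>0$. To our knowledge this is still the best result for general formulas. Horiyama, Mineyoshi, Okura, Seto and Teruyama~\cite{HMOST} recently improved on it exponentially for $k$-Horn formulas, where connectivity is in coNP. Their algorithm has savings $1/(2k)$ and uses polynomial space. It is based on the algorithm of Paturi, Pudl\'ak and Zane (PPZ)~\cite{PPZ}, whose randomized version finds \emph{one} solution with savings $1/k$.

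Subexponential algorithms have now been announced for $k$-SAT itself~\cite{Ope} and, as a consequence, for nondeterministic linear time~\cite{SS}. They are not known to extend to linear space, and so they leave the two connectivity problems untouched. We do not use them. We ask:
\begin{itemize}
\item Can the connectivity problems for arbitrary $k$-CNF formulas be solved with savings $1/k$?
\item Is $1/k$ the right answer, or could these problems also be much easier?
\end{itemize}

\begin{center}\textbf{Main result, informal}\end{center}
\noindent\fbox{\parbox{0.97\textwidth}{All components of $G_F$ can be found deterministically with savings arbitrarily close to $1/k$. Savings above $1/(k-1)$ for $st$-connectivity would beat exhaustive search for every linear-space computation. For the largest diameter of a component, the savings lie between $1/k$ and $1/(k-1)$ unconditionally.}}

\medskip\noindent\textbf{PPZ and the geometry of solutions.}
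One iteration of PPZ visits the variables in random order. It obeys unit clauses when they appear and guesses all other values. A clause is \emph{critical} for a variable $x$ at a solution $z$ if flipping $x$ violates it. Each variable with a critical clause saves at least $1/k$ of a guess on average, so PPZ favours isolated solutions.

Our starting point is an idea of Austrin, Bercea, Goswami, Limaye and Srinivasan~\cite{ABGLS}, who used PPZ to find solutions that are far apart in Hamming distance. Their \emph{separator lemma} shows that a region of $\Omega_F$ which lacks critical clauses makes up for them by its volume, unless it has a large boundary. They study neither paths in $G_F$ nor connectivity. We use this exchange of critical clauses for volume for balls in the path metric of $G_F$, and a similar exchange appears inside small blocks of variables.

\subsection{Main technical lemmata}

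Let $\tau(A)$ be the probability that one iteration of PPZ outputs an element of $A\subseteq\Omega_F$. Throughout, $k\ge3$.

\begin{lemma}[PPZ reaches every ball]\label{lem:ball}
For every $z\in\Omega_F$, the set $A$ of solutions joined to $z$ by a path of length at most $n$ in $G_F$ satisfies $\tau(A)\ge2^{-(1-1/k)n}$.
\end{lemma}

\begin{lemma}[Every solution descends to a short list]\label{lem:introsink}
Fix $\Delta$ and $\eps>0$. Suppose that each variable of $F$ shares a clause with at most $\Delta$ others. There is a polynomial-time map $\phi:\Omega_F\to\Omega_F$ such that $\phi(z)$ is always connected to $z$, and the image of $\phi$ can be listed deterministically in time $O^*(2^{(1-1/k+\eps)n})$.
\end{lemma}

\begin{remark}
By Lemma~\ref{lem:ball}, repeating PPZ finds a solution in every component. This does not decide connectivity, since we cannot yet tell which samples share a component. The map $\phi$ is the first step towards doing so.
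\end{remark}

\begin{remark}
The obvious choice for $\phi$ is to decrease the Hamming weight greedily. At a local minimum, however, only the variables set to $1$ need have critical clauses, and they may be only half of all variables. We descend along a different order, for which a variable without a critical clause is \emph{cheaper} to describe than a variable with one.
\end{remark}

\subsection{Results on connectivity and diameter}

\noindent\textbf{Computing the components.}
Our main theorem answers the first question.

\begin{theorem}[Components in PPZ time]\label{thm:main}
For every $k\ge3$ and $\eps>0$, a deterministic algorithm running in time $O^*(2^{(1-1/k+\eps)n})$ outputs exactly one solution from each component of $G_F$, for any $k$-CNF formula $F$. Within the same time it decides whether two given solutions are connected.
\end{theorem}

In particular, connectivity and $st$-connectivity take time $O(1.588^n)$ for $k=3$ and $O(1.682^n)$ for $k=4$. The exponent is optimal for listing components, because parity constraints on $n/k$ disjoint sets of $k$ variables give $2^{(1-1/k)n}$ isolated solutions.

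\medskip\noindent\textbf{A barrier to further savings.}
Define
\[
\kappa_3=\tfrac13\log3>0.528,\qquad \kappa_k=1-\tfrac1{k-1}\quad(k\ge4).
\]
A \emph{binary linear bounded automaton} is a deterministic one-tape Turing machine whose tape consists of $N$ bits between two fixed end markers. The input is the initial content of the tape. Direct simulation takes time $O^*(2^N)$. We know of no simulation that achieves $O^*(2^{(1-\delta)N})$ for all such machines with a fixed $\delta>0$.

\begin{theorem}[From linear space to reconfiguration]\label{thm:hard}
Fix $k\ge3$, $\eta>0$ and a binary linear bounded automaton $\mathcal M$. From an input of length $N$, one can compute in polynomial time a $k$-CNF formula on at most $(1/\kappa_k+\eta)N+O(1)$ variables, and two of its solutions, which are connected if and only if $\mathcal M$ accepts.

Hence, if $st$-connectivity for $k$-CNF formulas can be decided in time $O^*(2^{(\kappa_k-\eps)n})$ for some $0<\eps<\kappa_k$, then acceptance by every such automaton can be decided in time $O^*(2^{(1-\eps/2)N})$.
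\end{theorem}

\noindent\textbf{The diameter.}
The same two exponents bound the length of shortest paths.

\begin{theorem}[Diameter]\label{thm:diam}
For every $k$-CNF formula $F$,
\[
\sum_{K\text{ component of }G_F}\bigl(\operatorname{diam}(K)+1\bigr)\le(2n+1)\,2^{(1-1/k)n}.
\]
Conversely, for every $\eps>0$ and all large $n$, some $k$-CNF formula on $n$ variables has a component of diameter at least $2^{(\kappa_k-\eps)n}$.
\end{theorem}

For $k=3$ the lower bound is $\Omega(1.442^n)$, which improves on the $2^{n/2}$ of~\cite{GKMP}. An upper bound with savings $c/k$, for a small constant $c$, follows from the partition of $\Omega_F$ into subcubes in~\cite{IMP}. Theorem~\ref{thm:diam} identifies the leading constant as $1$.

\begin{remark}
Our bounds determine the savings up to a factor $k/(k-1)$, and we do not close this gap for a fixed $k$. Theorem~\ref{thm:hard} is a conditional barrier, and it concerns $st$-connectivity only. Our algorithm uses exponential space.
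\end{remark}

\subsection{Generalizations and applications}

The algorithm is not tied to Boolean variables. In \emph{$q$-recolouring} we are given two proper $q$-colourings of an $n$-vertex graph. We ask whether one can be changed into the other, one vertex at a time, through proper colourings. This is PSPACE-complete for $q\ge4$~\cite{BC}. Exhaustive search may visit $(q-1)^n$ colourings even on a connected graph.

\begin{theorem}[Recolouring]\label{thm:col}
For every $q\ge2$ and $\eps>0$, a deterministic algorithm running in time $O^*((q!)^{n/q}2^{\eps n})$ decides $q$-recolouring and lists one colouring from each component of the recolouring graph.
\end{theorem}

This is $O(2.214^n)$ for $q=4$, and the base is $(1+o(1))q/e$ for large $q$. Disjoint copies of $K_q$ show that the base is optimal for listing components.

\subsection{Technical overview}

\noindent\textbf{Balls.}
If PPZ rarely hits a ball in $G_F$, the separator lemma forces the next larger ball to be much bigger. This cannot happen $n+1$ times in a row. The growth argument is that of~\cite{ABGLS}, moved from Hamming layers to the path metric.

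\medskip\noindent\textbf{Sinks.}
Split the variables into blocks of constant size, so that no clause meets a block twice. If $f$ variables of a block can be flipped, the block can move freely in a subcube of volume $2^f$. We fix a random-like order on the values of the block and always move to the first point of this subcube. The first of $2^f$ points lies early in the order, so naming it takes about $f$ fewer bits than naming an arbitrary point. Thus volume again pays for missing critical clauses. The separator lemma makes this exchange on average over a region, whereas here it holds for every \emph{sink}, that is, every solution at which no block moves. Choosing the first element of a set in a random order is the idea of min-wise hashing~\cite{BCFM}.

\medskip\noindent\textbf{Links.}
Two descents from one solution can end in different sinks, which we must then link. We show that it suffices to examine the forks that no move in a third block can lower. These forks are the sinks of polynomially many other $k$-CNF formulas, so they too can be listed. The induction follows the pattern of Newman's lemma~\cite{New}, and the forks play the role of saddles in discrete Morse theory~\cite{For}. Descent to local minima was used for connectivity already in~\cite{GKMP}, for classes in which each component has only one.

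\medskip\noindent\textbf{Lower bounds.}
We store the tape of a machine in a code without adjacent codewords, so that it cannot change while the head is elsewhere. One literal per clause releases the code when the head arrives. This literal accounts for the difference between $k$ and $k-1$. Simulating a machine in a solution graph is due to~\cite{GKMP}; our task is to do it with almost no extra variables.

\subsection{Organization of the paper}

Section~\ref{sec:diam} proves Lemma~\ref{lem:ball} and the upper bound in Theorem~\ref{thm:diam}. Section~\ref{sec:alg} proves Lemma~\ref{lem:introsink} and Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:hard} and the lower bound in Theorem~\ref{thm:diam}. Section~\ref{sec:col} treats recolouring.

\section{PPZ samples geometrically in the path metric}\label{sec:diam}

\paragraph{Preliminaries.}
For $A\subseteq\Omega_F$, let $e(A)$ count the edges of $G_F$ inside $A$, and let $\partial(A)$ count those with exactly one end in $A$. The edge-isoperimetric inequality for the hypercube~\cite{Bol} states that $2e(A)\le|A|\log|A|$.

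\begin{lemma}[Separator lemma~\cite{ABGLS}]\label{lem:sep}
For every nonempty $A\subseteq\Omega_F$,
\[
\tau(A)\ge2^{-(1-1/k)n}\,|A|\,2^{-(2e(A)+\partial(A))/(k|A|)}.
\]
\end{lemma}

It follows by the AM--GM inequality from the bound $\tau(\{z\})\ge2^{-n+(n-\deg z)/k}$ of~\cite{PPZ}, where $\deg z$ is the degree in $G_F$. Call $A$ \emph{heavy} if $\tau(A)\ge2^{-(1-1/k)n}$.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $A_r$ be the ball of radius $r$ around $z$ in $G_F$, and put $g(r)=|A_r|\log|A_r|$. Suppose that $A_n$ is not heavy. Then none of $A_0,\dots,A_n$ is heavy. Every edge with an end in $A_r$ lies inside $A_{r+1}$. So for $0\le r\le n$, Lemma~\ref{lem:sep} and the isoperimetric inequality give
\[
k\,g(r)<2e(A_r)+\partial(A_r)\le2e(A_{r+1})\le g(r+1).
\]
The case $r=0$ gives $g(1)>0$, and hence $g(1)\ge2$. It follows that $g(n+1)\ge2\cdot3^n>n2^n$. This is impossible, since $|A_{n+1}|\le2^n$.
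\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:diam}]
In a component of diameter $D$, take a shortest path of length $D$. The balls of radius $n$ around its vertices at positions $0,2n+1,2(2n+1),\dots$ are disjoint, and there are at least $(D+1)/(2n+1)$ of them. All are heavy by Lemma~\ref{lem:ball}. Balls in different components are also disjoint, and there are at most $2^{(1-1/k)n}$ disjoint heavy sets.
\end{proof}

\section{From sinks to components: the algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:main}. We work over an arbitrary finite domain, so that the proof also applies to colourings.

\paragraph{Proof organization.}
\begin{enumerate}
\item Section~\ref{sec:family} isolates the properties of $k$-CNF formulas that we need.
\item Section~\ref{sec:coding} defines sinks and lists them, for instances of bounded degree.
\item Section~\ref{sec:link} determines which sinks are connected.
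\item Section~\ref{sec:glue} removes the bound on the degree.
\end{enumerate}

\paragraph{Notation.}
An \emph{instance} $I$ has $n$ variables with domain $[q]$ and a set of \emph{nogoods}. A nogood is a partial assignment, viewed as a set of pairs $(x,a)$. A \emph{solution} is a full assignment that contains no nogood. Thus a $k$-CNF formula is an instance with $q=2$ and nogoods of size at most $k$. The graph $G_I$ joins solutions that differ in exactly one variable.

The instance $I|_\alpha$ results from substituting a partial assignment $\alpha$, and $I\wedge J$ has the nogoods of both $I$ and $J$. Two variables are \emph{neighbours} if they occur in a common nogood. The \emph{degree} of $I$ is the largest number of neighbours of a variable. A partition of the variables into classes is \emph{spread} if no two variables of a class are neighbours or have a common neighbour.

\subsection{Admissible families}\label{sec:family}

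For a solution $z$ and a variable $x$, let $L_x(z)$ be the set of values $a$ such that changing $z_x$ to $a$ gives a solution. It contains $z_x$. Given a spread partition and an ordering $\pi$ of its classes, let $L^\pi_x(z)$ be the set of values $a$ for which no nogood consists of $(x,a)$ and zero or more pairs $(y,z_y)$ with $y$ in an earlier class than $x$. Then $L_x(z)\subseteq L_x^\pi(z)$, and $L_x^\pi(z)$ depends only on the values of $z$ on earlier classes.

\begin{definition}\label{def:adm}
A family of instances, with bounded domain and nogood size, is \emph{admissible with rate} $\lambda\ge1$ if the following hold.
\begin{enumerate}
\item[(a)] It is closed under substitution and conjunction.
\item[(b)] For every member, spread partition, solution $z$ and variable $x$, a uniformly random $\pi$ satisfies
\[
\mathbb E_\pi\log\frac{|L_x^\pi(z)|}{|L_x(z)|}\le\log\lambda .
\]
\item[(c)] For every $\eps>0$ there is a constant $\Delta$ with the following property. Given a member $I$, one can compute deterministically, in time $O^*(2^{\eps n})$, at most $2^{\eps n}$ members of degree at most $\Delta$ on the same variables, the union of whose solution sets is the solution set of $I$.
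\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cnf}
The $k$-CNF formulas are admissible with rate $2^{1-1/k}$.
\end{lemma}

\begin{proof}
Property (a) is clear. In (b), the ratio is $1$ if $|L_x(z)|=2$. Otherwise $x$ has a critical clause, whose at most $k$ variables lie in different classes. With probability at least $1/k$ the class of $x$ is the last of these, and then the ratio is $1$. It never exceeds $2$, so the expectation is at most $1-1/k$.

For (c) we use the sparsification lemma~\cite{IPZ}. For some constant $C=C(k,\eps)$, it writes a $k$-CNF formula as a disjunction of at most $2^{\eps n/2}$ $k$-CNF formulas on the same variables, each with at most $Cn$ clauses. It is deterministic and takes time $O^*(2^{\eps n/2})$. In each resulting formula, at most $\eps n/2$ variables occur in more than $2Ck/\eps$ clauses. Try all values of these variables, substitute them, and record them as unit clauses. The degree is then at most $2Ck^2/\eps$.
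\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:cnf} and the next statement, which we prove in the rest of this section.

\begin{proposition}\label{prop:main}
Fix an admissible family with rate $\lambda$, and $\eps>0$. Given a member $I$, one can list one solution from each component of $G_I$, and decide whether two given solutions are connected, in deterministic time $O^*(\lambda^n2^{\eps n})$.
\end{proposition}

\subsection{A coding lemma for sinks}\label{sec:coding}

Let $I$ be a member of degree at most a constant $\Delta$. Greedy colouring gives a spread partition with $\chi=\Delta^2+1$ classes. Fix a constant $B$ and put $T=2qB+1$. Cut each class into \emph{blocks} of size $B$, except for at most one smaller block. This gives blocks $X_1,\dots,X_m$ with $m\le n/B+\chi$.

A \emph{box} in $[q]^b$ is a product of $b$ nonempty subsets of $[q]$. In an ordered set, the first element has \emph{position} $1$.

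\begin{lemma}[A good order]\label{lem:order}
For each $b\le B$ there is a total order on $[q]^b$ such that, for all boxes $Q\subseteq P$, the first element of $Q$ has position at most $T|P|/|Q|$ in $P$.
\end{lemma}

\begin{proof}
Choose the order uniformly at random. Fix $Q\subseteq P$, and let $t=\lceil2qB|P|/|Q|\rceil\le T|P|/|Q|$. The first element of $Q$ has position greater than $t$ in $P$ with probability at most $(1-|Q|/|P|)^t\le e^{-2qB}$. A pair of nested boxes is specified by one of three choices for each coordinate and value. Hence there are at most $3^{qB}<e^{2qB}$ pairs, and some order works for all of them.
\end{proof}

Such orders can be found in constant time by exhaustive search. We equip the values of each block with one. The \emph{height} $h(z)$ of an assignment is the sum over $i$ of the position of $z|_{X_i}$ in $[q]^{X_i}$.

No nogood contains two variables of a block. Therefore the solutions that agree with a solution $z$ outside $X_i$ are exactly the assignments obtained by replacing $z|_{X_i}$ with an element of the box
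\[
Q_i(z)=\prod_{x\in X_i}L_x(z).
\]
They form a connected subset of $G_I$. Let $d_i(z)$ be the one that uses the first element of $Q_i(z)$. We record two facts.
\begin{enumerate}
\item[(D1)] If two solutions agree outside $X_i$, they have the same image under $d_i$.
\item[(D2)] If $d_i(z)\ne z$, then $h(d_i(z))<h(z)$.
\end{enumerate}
A solution $z$ is a \emph{sink} if $d_i(z)=z$ for all $i$. To compute $\phi(z)$, repeatedly apply $d_i$ for the least $i$ that changes the current solution. By (D2) this stops at a sink after at most $mq^B$ steps. The sink is connected to $z$, and the image of $\phi$ is the set of all sinks.

\begin{lemma}[Coding lemma for sinks]\label{lem:coding}
All sinks of $I$ can be listed deterministically in time $O^*(\lambda^nT^{2m})$.
\end{lemma}

\begin{proof}
Let $z$ be a sink. Summing (b) over the variables shows that some ordering $\pi$ of the classes satisfies
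\[
\prod_x\frac{|L_x^\pi(z)|}{|L_x(z)|}\le\lambda^n .
\]
Put $P_i=\prod_{x\in X_i}L_x^\pi(z)$, a box containing $Q_i(z)$. Let $\rho_i$ be the position of $z|_{X_i}$ in $P_i$. Since $z$ is a sink, $z|_{X_i}$ is the first element of $Q_i(z)$. Lemma~\ref{lem:order} gives
\[
\prod_{i=1}^m\rho_i\le\prod_{i=1}^m\frac{T|P_i|}{|Q_i(z)|}\le T^m\lambda^n=:M .
\]
The box $P_i$ depends only on the values of $z$ on earlier classes. So $z$ can be recovered from $\pi$ and $(\rho_1,\dots,\rho_m)$ in polynomial time, one class after another.

The algorithm tries all $\chi!$ orderings and all tuples in $[q^B]^m$ with product at most $M$. It decodes each one, discards it if decoding fails, and keeps the result if it is a sink. The number of tuples is at most
\[
\sum_{\rho\in[q^B]^m}\frac{M}{\rho_1\cdots\rho_m}\le M(1+B\ln q)^m\le MT^m .
\]
Every prefix with product at most $M$ extends to such a tuple by appending ones. Depth-first search therefore generates the tuples in polynomial time each.
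\end{proof}

Since $(\log T)/B\to0$ as $B\to\infty$, we can choose $B$ so that $T^{2m}=O(2^{\eps n})$. Together with Lemma~\ref{lem:cnf}, this proves Lemma~\ref{lem:introsink}.

\subsection{The linking lemma}\label{sec:link}

Take distinct blocks $X_i,X_j$ and values $\alpha,\alpha'\in[q]^{X_i}$ and $\beta,\beta'\in[q]^{X_j}$. On the remaining variables, form the \emph{fork instance}
\begin{equation}\label{eq:fork}
J=I|_{\alpha,\beta}\wedge I|_{\alpha',\beta}\wedge I|_{\alpha,\beta'} .
\end{equation}
It belongs to the family by (a). Neighbours in $J$ are neighbours in $I$, so $J$ inherits the spread partition, the remaining blocks and their orders. For every sink $w$ of $J$, we call the pair
\[
(\alpha',\beta,w),\quad(\alpha,\beta',w)
\]
a \emph{link}. Both are solutions of $I$, and both are connected to $(\alpha,\beta,w)$ by changes within one block. Let $\approx$ be the smallest equivalence relation on the solutions of $I$ that contains all links and all pairs $(z,\phi(z))$.

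\begin{lemma}[Linking lemma]\label{lem:link}
Two solutions are connected in $G_I$ if and only if they are equivalent under $\approx$.
\end{lemma}

\begin{proof}
Each generating pair is connected, so equivalent solutions are connected. For the converse, we prove by induction on $h(z)$ that
\begin{equation}\label{eq:ind}
z\approx d_i(z)\quad\text{for all }i .
\end{equation}
This suffices: adjacent solutions agree outside some block $X_i$, so (D1) and \eqref{eq:ind} make them equivalent.

Fix $z$ and assume \eqref{eq:ind} for all solutions of smaller height. By (D1), we then have:
\begin{quote}
$(*)$ Any two solutions of height less than $h(z)$ that agree outside one block are equivalent.
\end{quote}
Fix $i$ and put $u=d_i(z)$. We may assume $u\ne z$. Let $j$ be the least index with $d_j(z)\ne z$, and put $v=d_j(z)$. Then $\phi(z)=\phi(v)$, so $z\approx v$. If $j=i$, we are done. Otherwise write
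\[
z=(\alpha,\beta,w),\qquad u=(\alpha',\beta,w),\qquad v=(\alpha,\beta',w),
\]
where the first two entries are the values on $X_i$ and $X_j$. Then $w$ is a solution of the instance $J$ in \eqref{eq:fork}.

If $w$ is a sink of $J$, then $u$ and $v$ form a link. If not, $J$ has a solution $w'$ of smaller height that agrees with $w$ outside one block. In that case consider the sequence
\[
u,\quad(\alpha',\beta,w'),\quad(\alpha,\beta,w'),\quad(\alpha,\beta',w'),\quad v .
\]
All five are solutions of $I$ of height less than $h(z)$, and consecutive ones agree outside one block. By $(*)$ they are equivalent. In both cases $u\approx v\approx z$.
\end{proof}

\begin{lemma}[Bounded degree]\label{lem:bounded}
Fix $\Delta$ and $\eps>0$, and let $I$ be a member of degree at most $\Delta$. In deterministic time $O^*(\lambda^n2^{\eps n})$ one can choose a representative of each component of $G_I$. Afterwards, the representative $\rep_I(z)$ of the component of any solution $z$ can be found in polynomial time.
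\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:coding} to list the sinks of $I$ and of all fork instances. There are at most $m^2q^{4B}=O(n^2)$ fork instances. Build a graph on the sinks of $I$, with an edge between $\phi(u)$ and $\phi(v)$ for each link $u,v$. By the definition of $\approx$, we have $z\approx z'$ exactly when $\phi(z)$ and $\phi(z')$ are connected in this graph. By Lemma~\ref{lem:link}, its components correspond to those of $G_I$. Choose a sink in each, and store the representative of every sink in a sorted table. To find $\rep_I(z)$, look up $\phi(z)$.
\end{proof}

\subsection{Gluing sparse instances: the proof of Theorem~\ref{thm:main}}\label{sec:glue}

A path in $G_I$ can pass many times between the instances given by (c). We account for these crossings with further instances of bounded degree.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply (c) with $\eps/3$ to obtain $I_1,\dots,I_t$ of degree at most $\Delta$, where $t\le2^{\eps n/3}$. For all $i,j\in[t]$, variables $x$ and values $a,b\in[q]$, define
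\[
H=I_i|_{x=a}\wedge I_j|_{x=b}.
\]
We allow $i=j$ and $a=b$. Each $H$ is a member of degree at most $2\Delta$. Apply Lemma~\ref{lem:bounded}, with $\eps/3$, to every $I_i$ and every $H$. There are $O(t^2n)$ calls, so the total time is $O^*(\lambda^n2^{\eps n})$.

Build a graph $\mathcal G$ whose nodes are the pairs $(i,r)$, where $r$ is a representative for $I_i$. For a solution $z$ of $I_i$, write $[z]_i=(i,\rep_{I_i}(z))$. For every $H$ as above and every representative $w$ for $H$, join $[(w,a)]_i$ to $[(w,b)]_j$. We claim that $[z]_i$ and $[z']_j$ are connected in $\mathcal G$ if and only if $z$ and $z'$ are connected in $G_I$.

Each $G_{I_i}$ is a subgraph of $G_I$, and the solutions $(w,a)$ and $(w,b)$ are equal or adjacent. This proves the forward direction.

For the other direction, every vertex of a path in $G_I$ solves some $I_i$. So it is enough to treat $z$ and $z'$ that are equal or adjacent. Write $z=(u,a)$ and $z'=(u,b)$, where $a$ and $b$ are the values of some variable $x$. Then $u$ solves the corresponding instance $H$. Let $w=\rep_H(u)$. A path from $u$ to $w$ in $G_H$ gives a path from $z$ to $(w,a)$ in $G_{I_i}$, and a path from $z'$ to $(w,b)$ in $G_{I_j}$. Hence $[z]_i=[(w,a)]_i$ and $[z']_j=[(w,b)]_j$, and these nodes are joined.

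The components of $\mathcal G$ thus correspond to those of $G_I$, and we output one solution for each. To locate a given solution $z$, we scan for an instance $I_i$ that it solves and compute $[z]_i$.
\end{proof}

\section{Simulating linear space: the lower bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:hard} and the lower bound in Theorem~\ref{thm:diam}.

\paragraph{Proof organization.}
We first group the tape into large symbols and choose a code for them (Section~\ref{sec:reg}). We then build the formula and relate its paths to runs of the machine (Section~\ref{sec:sim}). Section~\ref{sec:final} deduces both results.

\subsection{Configurations and registers}\label{sec:reg}

Fix a binary linear bounded automaton $\mathcal M$ and a large constant $g$, and let $N>g$. Cut the tape into $m=\lceil N/g\rceil$ pieces of at most $g$ bits, attaching the markers to the first and last pieces. The set $\Gamma$ of possible contents of a piece has size at most $2^{g+3}$.

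A \emph{macro-step} runs $\mathcal M$ until its head leaves the current piece. A \emph{state} $p$ records the state of $\mathcal M$ and the side from which the head entered the piece. Macro-steps are given by a partial function
\[
\delta(p,a)=(p',a',d),\qquad a,a'\in\Gamma,\quad d\in\{-1,1\},
\]
which is undefined if the head never leaves. A completed macro-step takes $O(1)$ steps of $\mathcal M$.

A \emph{configuration} is a triple $\gamma=(p,j,w)$ with $j\in[m]$ and $w\in\Gamma^m$. If $\delta(p,w_j)=(p',a',d)$ and $j+d\in[m]$, its \emph{successor} is $(p',j+d,w')$, where $w'$ is $w$ with $w_j$ replaced by $a'$. Let $\mathcal K$ be the undirected graph that joins each configuration to its successor.

We may assume that $\mathcal M$ accepts by zeroing its tape, going to the right marker, and then walking to the left marker in a reserved state and halting. Acceptance then means reaching one fixed configuration $\gamma^*$, which has no successor. The configurations whose runs reach $\gamma^*$ form a component of $\mathcal K$, because successors are unique (compare~\cite{LP}). Along each edge of this component, the number of remaining macro-steps changes by one. So the distance to $\gamma^*$ in $\mathcal K$ equals the length of the run.

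\medskip\noindent\textbf{Registers.}
A \emph{cell} is a set of $b$ variables with a $k$-CNF formula $A$ and a $(k-1)$-CNF formula $L$, the \emph{lock}. We use the following cells.
\begin{itemize}
\item For $k\ge4$, take $b=k-1$. The formula $A$ has no clauses, and $L$ says that the parity is even.
\item For $k=3$, take $b=3$. The formula $A$ says that at least one variable is true, and $L$ says that at most one is.
\end{itemize}
In both cases $G_A$ is connected, and $A\wedge L$ has $2^{\kappa_kb}$ solutions, no two of them adjacent.

A \emph{register} consists of $\lceil(g+3)/(\kappa_kb)\rceil$ cells, so it has $\ell\le(g+3)/\kappa_k+b$ variables. A \emph{codeword} is an assignment to a register that satisfies $A\wedge L$ on every cell. No two codewords are adjacent, and there are at least $|\Gamma|$ of them. Fix an injection $\enc$ from $\Gamma$ to the codewords, and a map $\dec$ from the codewords to $\Gamma$ with $\dec(\enc(a))=a$.

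\subsection{The simulation lemma}\label{sec:sim}

\begin{lemma}\label{lem:sim}
One can construct in polynomial time a $k$-CNF formula $F$ on at most $m(\ell+2)+O(1)$ variables, with a polynomial-time computable solution $z(\gamma)$ for each configuration $\gamma$, such that the following holds. The solutions $z(\gamma)$ and $z(\gamma')$ are connected in $G_F$ if and only if $\gamma$ and $\gamma'$ are connected in $\mathcal K$. Their distance in $G_F$ is at least the distance of $\gamma$ and $\gamma'$ in $\mathcal K$.
\end{lemma}

\begin{proof}
We first build a formula with two wide clauses, and shorten them at the end.

\medskip\noindent\textbf{Modes.}
For each $\rho\in\mathbb Z_3$, state $p$ and symbol $a$, there is a mode $\Rest(\rho,p,a)$. If $\delta(p,a)=(p',a',d)$, there are also modes $\Write(\rho,p,a)$ and $\Move(\rho,p,a,e)$ for all $e\in\Gamma$. We join the modes along the paths
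\[
\Rest(\rho,p,a)\ -\ \Write(\rho,p,a)\ -\ \Move(\rho,p,a,e)\ -\ \Rest(\rho+d,p',e).
\]
This graph has constant size, and modes of the same kind are never adjacent. A triangle would therefore contain a mode $\Write(\rho,p,a)$, the mode $\Rest(\rho,p,a)$ and a mode $\Move(\rho,p,a,e)$. The last two are not adjacent, since $\rho+d\ne\rho$. So there is no triangle.

Each mode \emph{allows} some residues modulo $3$, and may \emph{pin} an allowed residue to a symbol:
\begin{itemize}
\item $\Rest(\rho,p,a)$ allows only $\rho$, and pins it to $a$;
\item $\Write(\rho,p,a)$ allows only $\rho$, and does not pin it;
\item $\Move(\rho,p,a,e)$ allows $\rho$ and $\rho+d$, and pins them to $a'$ and $e$ respectively.
\end{itemize}

\noindent\textbf{The formula.}
The variables are $m$ registers $y_1,\dots,y_m$, bits $h_1,\dots,h_m$, and a bit $c_v$ for each mode $v$. Position $j$ is \emph{active} if $h_j=1$, and mode $v$ is \emph{active} if $c_v=1$. The clauses are as follows.
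\begin{enumerate}
\item On every cell of $y_j$: the clauses of $A$, and $h_j\vee C$ for each clause $C$ of $L$.
\item The clause $\bigvee_jh_j$, and $\bar h_i\vee\bar h_j$ whenever $|i-j|\ge2$.
\item The clause $\bigvee_vc_v$, and $\bar c_u\vee\bar c_v$ for distinct non-adjacent modes $u,v$.
\item The clause $\bar c_v\vee\bar h_j$ if $v$ does not allow $j\bmod3$.
\item If $v$ pins $j\bmod3$ to a symbol $s$: the $\ell$ clauses of width three which state that $c_v\wedge h_j$ implies $y_j=\enc(s)$.
\end{enumerate}
Apart from $\bigvee_jh_j$ and $\bigvee_vc_v$, all clauses have width at most $k$. Every solution has these properties.
\begin{enumerate}
\item[(S1)] Either one mode or two adjacent modes are active. Either one position or two consecutive positions are active.
\item[(S2)] If two positions are active, the only active mode is a $\Move$ mode. This is because the other kinds allow a single residue.
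\item[(S3)] The register $y_j$ holds a codeword, unless $j$ is active and the only active mode is a $\Write$ mode. Indeed, $y_j$ is locked if $j$ is inactive, and pinned if $j$ is active together with a $\Rest$ or $\Move$ mode.
\end{enumerate}
For $\gamma=(p,j,w)$, let $z(\gamma)$ be the solution in which only position $j$ and mode $\Rest(j\bmod3,p,w_j)$ are active, and $y_i=\enc(w_i)$ for all $i$.

\medskip\noindent\textbf{From runs to paths.}
Let $\gamma'$ be the successor of $\gamma=(p,j,w)$. Put $\rho=j\bmod3$ and $a=w_j$, and let $\delta(p,a)=(p',a',d)$. To \emph{switch} to an adjacent mode, we activate it and then deactivate the old one. Starting from $z(\gamma)$, do the following.
\begin{enumerate}
\item Switch to $\Write(\rho,p,a)$.
\item Change $y_j$ to $\enc(a')$, one cell at a time. This is possible because $G_A$ is connected.
\item Switch to $\Move(\rho,p,a,w_{j+d})$, activate position $j+d$, and deactivate position $j$.
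\item Switch to $\Rest(\rho+d,p',w_{j+d})$.
\end{enumerate}
All clauses hold throughout, and we arrive at $z(\gamma')$.

\medskip\noindent\textbf{From paths to runs.}
We assign a configuration $f(z)$ to every solution $z$. Choose an active mode, and let $\rho,p,a$ be its first three parameters.
\begin{enumerate}
\item[(i)] If some active position $j$ has residue $\rho$, let $f(z)=(p,j,w)$, with $w_j=a$ and $w_i=\dec(y_i)$ for $i\ne j$.
\item[(ii)] Otherwise the mode is $\Move(\rho,p,a,e)$, and the only active position $j$ has residue $\rho+d$. Let $f(z)=(p',j,w)$, with $w_i=\dec(y_i)$ for all $i$. Note that $w_j=e$.
\end{enumerate}
By (S2) and (S3), $\dec$ is applied only to codewords.

The choice of mode does not matter. If two modes are active, only one position is active. For a pair $\Rest$--$\Write$ or $\Write$--$\Move$, both modes use rule (i) with the same $\rho,p,a$. For a pair $\Move(\rho,p,a,e)$--$\Rest(\rho+d,p',e)$, the position has residue $\rho+d$, and rule (ii) for the first mode agrees with rule (i) for the second. Clearly $f(z(\gamma))=\gamma$.

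Now let $z$ and $z'$ be adjacent solutions. There are three cases.
\begin{itemize}
\item They differ in a bit $c_v$. Then they share an active mode, so $f(z)=f(z')$.
\item They differ in a bit of $y_j$. The two values of $y_j$ are not both codewords. By (S3), $j$ is active and the only active mode is a $\Write$ mode. Rule (i) ignores $y_j$, so $f(z)=f(z')$.
\item They differ in a bit $h_i$. Then one of them, say $z$, has two active positions, and its only active mode is some $\Move(\rho,p,a,e)$. The positions are consecutive and have residues $\rho$ and $\rho+d$, so they are $j$ and $j+d$ with $j\equiv\rho$. Also $y_j=\enc(a')$. If $j$ is active in $z'$, then $f(z')=f(z)$. Otherwise rule (ii) applies to $z'$, and $f(z')$ is the successor of $f(z)$.
\end{itemize}
Thus $f$ maps each path in the solution graph to a walk in $\mathcal K$ that is no longer.

\medskip\noindent\textbf{Shortening the wide clauses.}
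Replace a clause $C\vee C'$ by $(C\vee u)\wedge(\bar u\vee C')$, where $u$ is a new variable. This is a faithful expression in the sense of~\cite{GKMP}, and we check what we need. The old solutions are exactly the projections of the new ones. The extensions of an old solution differ only in $u$, so they are connected. Two adjacent old solutions share a true literal of $C\vee C'$, so one value of $u$ extends both. Hence connectivity is preserved and distances do not decrease.

Repeating this step brings both wide clauses to width three, using $m+O(1)$ new variables. Extend each $z(\gamma)$ to a solution in any way. The total number of variables is at most $m(\ell+2)+O(1)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:hard} and the lower bound in Theorem~\ref{thm:diam}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Inputs of length at most $g$ are handled by table lookup. For the others, apply Lemma~\ref{lem:sim}, and take the solutions $z(\gamma_0)$ and $z(\gamma^*)$, where $\gamma_0$ is the initial configuration. They are connected exactly when $\mathcal M$ accepts. The number of variables is at most
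\[
\Bigl(\frac Ng+1\Bigr)\Bigl(\frac{g+3}{\kappa_k}+b+2\Bigr)+O(1)\le\Bigl(\frac1{\kappa_k}+\eta\Bigr)N+O(1),
\]
once $g$ is large in terms of $k$ and $\eta$. For the last assertion take $\eta=\eps/2$. Since $\kappa_k<1$, we have $(\kappa_k-\eps)(1/\kappa_k+\eps/2)\le1-\eps/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:diam}]
Let $\mathcal M$ count from $0^N$ to $1^N$ in binary and then accept. Its run has $\Omega(2^N)$ macro-steps. By Lemma~\ref{lem:sim}, the solutions $z(\gamma_0)$ and $z(\gamma^*)$ are connected and at distance $\Omega(2^N)$. Given $n$, choose $N=n/(1/\kappa_k+\eta)-O(1)$ so that the formula has at most $n$ variables, and pad it with variables fixed by unit clauses. For small $\eta$ and large $n$, the distance is at least $2^{(\kappa_k-\eps)n}$.
\end{proof}

\section{Applications and generalisations: recolouring}\label{sec:col}

A \emph{colouring instance} has domain $[q]$, and each of its nogoods is empty, a single pair, or of the form $\{(x,a),(y,a)\}$. The proper $q$-colourings of a graph are the solutions of such an instance. Theorem~\ref{thm:col} therefore follows from Proposition~\ref{prop:main} and the next lemma. The calculation for (b) is like that of Feder and Motwani~\cite{FM}, who adapted PPZ to larger domains.

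\begin{lemma}
Colouring instances are admissible with rate $(q!)^{1/q}$.
\end{lemma}

\begin{proof}
Property (a) is clear.

For (b), consider the colours $a\notin L_x(z)$ for which $\{(x,a)\}$ is not a nogood. For each of them choose a neighbour $y_a$ such that $z_{y_a}=a$ and $\{(x,a),(y_a,a)\}$ is a nogood. Say there are $r\le q-1$ such colours. The variables $y_a$ are distinct, and since the partition is spread, they and $x$ lie in $r+1$ different classes. The number $Y$ of them that come after $x$ in $\pi$ is thus uniform on $\{0,\dots,r\}$. We have $|L_x^\pi(z)|\le|L_x(z)|+Y\le|L_x(z)|(1+Y)$. Hence the expectation in (b) is at most
\[
\mathbb E\log(1+Y)=\frac{\log((r+1)!)}{r+1}\le\frac{\log(q!)}q .
\]

For (c), fix a constant $d\ge2$. Call a pair \emph{dead} if it forms a nogood by itself. We always delete the nogoods of size two that contain a dead pair, which does not change the solutions. While some pair $(x,a)$ lies in more than $d$ nogoods of size two, take the first such pair and branch. In the first branch, make $(x,a)$ dead. In the second, make dead every pair $(y,a)$ that shares a nogood with it, other than $(x,a)$ itself.

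Neither branch gains solutions. A solution with $z_x\ne a$ survives in the first branch, and one with $z_x=a$ survives in the second. Every step kills a new pair, and a second branch kills more than $d$. So each path of the branching tree has at most $qn$ steps, of which at most $qn/d$ take the second branch. The number of leaves is at most
\[
\sum_{j\le qn/d}\binom{qn}{j}\le2^{qH(1/d)n},
\]
where $H$ is the binary entropy function. This is at most $2^{\eps n}$ for large $d$. Every leaf has degree at most $qd$.
\end{proof}

\end{document}
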